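\documentclass[12pt,a4paper]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Val}{\mathrm{Val}}
\newcommand{\conv}{\operatorname{conv}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theo}[lemma]{Theorem}
\newtheorem{coro}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}

\title{A short proof of the classification of\\
$\SL(m,\C)$-equivariant tensor valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Abardia-Ev\'equoz, B\"or\"oczky, Domokos and Kert\'esz classified the
continuous, $\SL(m,\C)$-equivariant and translation covariant valuations with
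values in the real symmetric tensors of rank $r\geq0$ on $\C^m$, $m\geq2$. We
derive their theorem in a few pages from textbook results on convex bodies.
Smooth valuations, Alesker's irreducibility theorem, classical invariant theory
and the classification for $\SL(n,\R)$ are not used.
\end{abstract}

\section{Introduction}

For a finite dimensional real vector space $\V$, let $\K(\V)$ be the set of its
convex bodies (non-empty compact convex subsets), with the Hausdorff metric. A
map $Z$ from $\K(\V)$ to a vector space is a \emph{valuation} if
$$
Z(K\cup K')+Z(K\cap K')=Z(K)+Z(K')
$$
for all convex bodies $K,K'$ with convex union. Hadwiger's characterization of
the intrinsic volumes \cite{Had57} is the model for many theorems that identify
the valuations compatible with a given group. The one considered here concerns
the complex special linear group, whose role in valuation theory was first
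studied by Abardia and Bernig \cite{AB11}.

Let $\T^r(\V)$ be the space of symmetric tensors of rank $r$ over $\R$, let
$\odot$ be the symmetric product, and let $x^r=x\odot\dots\odot x$. The algebra
$\bigoplus_r\T^r(\V)$ is the algebra of polynomials on the real dual of $\V$,
and $\GL(\V,\R)$ acts on it by algebra automorphisms. A valuation
$Z:\K(\V)\to\T^r(\V)$ is \emph{equivariant} under a group $G\subset\GL(\V,\R)$
if $Z(gK)=g\cdot Z(K)$ for all $g\in G$ and all $K$. Following McMullen
\cite{McM97}, it is \emph{translation covariant} if there are valuations
$Z^s:\K(\V)\to\T^s(\V)$, $0\leq s\leq r$, such that $Z^r=Z$ and
\begin{equation}\label{cov}
Z(K+y)=\sum_{k=0}^rZ^{r-k}(K)\odot\frac{y^k}{k!}
\qquad\text{for $K\in\K(\V)$, $y\in\V$.}
\end{equation}
The \emph{moment tensor}
$$
M^r(K)=\frac1{r!}\int_Kx^r\,dx
$$
is a continuous valuation, equivariant under volume preserving linear maps. It
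satisfies \eqref{cov} with $Z^s=M^s$, and $M^0$ is the volume $V$.

For $r\geq1$, a characterization of $M^r$ by $\SL(n,\R)$-equivariance follows
from the work of Haberl and Parapatits \cite{HaP17}; see Zeng and Cheng
\cite{ZC26} for a recent result on polytopes without regularity assumptions. It
was shown in \cite{ABDK} that on $\C^m\cong\R^{2m}$ the smaller group
$\SL(m,\C)$ suffices.

\begin{theo}[Abardia-Ev\'equoz, B\"or\"oczky, Domokos, Kert\'esz]\label{main}
Let $m\geq2$ and $r\geq0$. The continuous, $\SL(m,\C)$-equivariant and
translation covariant valuations $\K(\C^m)\to\T^r(\C^m)$ are exactly the maps
$c\,M^r$, $c\in\R$, when $r\geq1$, and the maps $c_1+c_2V$, $c_1,c_2\in\R$,
when $r=0$.
\end{theo}

As noted in \cite{ABDK}, the case $r=0$ also follows from the description of
the $\SU(m)$-invariant valuations by Alesker \cite{Ale04} and Bernig
\cite{Ber09}. The proof in \cite{ABDK} relies on the smoothness of
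$\SU(m)$-equivariant valuations, obtained from Alesker's irreducibility theorem
\cite{Ale01} (recently reproved in \cite{HK25}). It also uses the theorem of
Haberl and Parapatits, the First Fundamental Theorem of invariant theory, and a
long analysis of the coordinates of odd valuations.

We prove Theorem~\ref{main} without these ingredients, for all ranks at once.
Apart from basic convexity, we use three results, all in Schneider's book
\cite{Sch14}: McMullen's polynomiality theorem, the Klain--Schneider theorem on
simple valuations, and the fact that smooth even functions are differences of
support functions of zonoids.

The outline is that of \cite{ABDK}. One passes to translation invariant
valuations, splits them by degree and parity, restricts them to generic real
subspaces, and applies diagonal matrices. For even valuations of degree
$j\neq m$, our argument is a condensed form of the one given there. The
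shortening comes mainly from two observations.
\begin{itemize}
\item The orbit of a tensor under
$\mathrm{diag}(\lambda,\lambda^{-1},1,\dots,1)$ is a Laurent polynomial in
$\lambda$. For the value of an odd valuation on a suitable triangular prism,
continuity forces this polynomial to be constant, while parity forces it to be
odd.
\item In degree $m$, one can rotate two arguments of the polarization of an even
valuation in opposite directions, and the result is a trigonometric polynomial
in the angle. It vanishes on an interval by the locality property known from the
theory of Goodey--Weil distributions \cite{GW84,Ale00}, of which we include a
proof.
\end{itemize}

Section~\ref{sec-proof} reduces Theorem~\ref{main} to the translation invariant
case, Proposition~\ref{invariant}. Section~\ref{sec-val} contains the background
on valuations and Section~\ref{sec-sub} the linear algebra. Even valuations are
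treated in Section~\ref{sec-even} and odd ones in Section~\ref{sec-odd}, which
ends with the proof of Proposition~\ref{invariant}. From now on $m\geq2$, the
origin is denoted by $o$, and \emph{equivariant} means $\SL(m,\C)$-equivariant.

\section{Proof of Theorem~\ref{main}}\label{sec-proof}

We begin with standard properties of the coefficients in \eqref{cov}; compare
\cite{McM97}.

\begin{lemma}\label{coeff}
If $Z:\K(\C^m)\to\T^r(\C^m)$ is continuous, equivariant and satisfies
\eqref{cov}, then each $Z^s$ is continuous and equivariant, and
\begin{equation}\label{covs}
Z^s(K+y)=\sum_{k=0}^sZ^{s-k}(K)\odot\frac{y^k}{k!}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $z\neq o$. The coefficient of $t^{r-s}$ in the polynomial $Z(K+tz)$ is
$Z^s(K)\odot z^{r-s}/(r-s)!$. By interpolation it is a fixed linear combination
of the values at $t=0,\dots,r$. Multiplication by $z^{r-s}$ is linear and
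injective, so $Z^s$ is continuous. For the other claims, compare the
coefficients of $t^{r-s}$ in
$$
Z(gK+t\,gz)=g\cdot Z(K+tz)\quad\text{and}\quad Z((K+y)+tz)=Z(K+(y+tz)),
$$
and cancel $(gz)^{r-s}$ and $z^{r-s}$, respectively.
\end{proof}

The next statement will remove the constant term of $Z^0$.

\begin{prop}\label{steiner}
Let $Y:\K(\C^m)\to\C^m$ be continuous and equivariant, and let $c\in\R$. If
$Y(K+y)=Y(K)+cy$ for all $K$ and $y$, then $c=0$.
\end{prop}

\begin{proof}
Let $e_1,\dots,e_m$ be the standard basis, and let $S$ be a segment or a
triangle in the real plane spanned by $e_1,e_2$, with centroid $s$. Then $S-s$
is preserved by a linear map of this plane that has determinant $1$ and does not
have the eigenvalue $1$: take $-\mathrm{id}$ for a segment, and a cyclic
permutation of the vertices for a triangle. Its complex linear extension fixing
$e_3,\dots,e_m$ lies in $\SL(m,\C)$, so it fixes $Y(S-s)$. Thus the first
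coordinate of $Y(S-s)$ is zero, and that of $Y(S)$ is $cs_1$. As
$\conv\{o,e_1,\varepsilon e_2\}$ tends to $[o,e_1]$ for $\varepsilon\to0$,
continuity gives $c/3=c/2$.
\end{proof}

Sections~\ref{sec-val} to \ref{sec-odd} establish the following statement.

\begin{prop}\label{invariant}
Let $Z:\K(\C^m)\to\T^r(\C^m)$ be a continuous, equivariant and translation
invariant valuation. Then $Z=c_1+c_2V$ with $c_1,c_2\in\R$ if $r=0$, and $Z=0$
if $r\geq1$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{main} from Proposition~\ref{invariant}]
The listed maps have the required properties, since $\SL(m,\C)$ preserves
volume. Conversely, let $Z$ have these properties. By Lemma~\ref{coeff} and
Proposition~\ref{invariant}, $Z^0=c_1+c_2V$, which settles $r=0$. If $r\geq1$,
then $Y=Z^1-c_2M^1$ satisfies $Y(K+y)=Y(K)+c_1y$, so $c_1=0$ by
Proposition~\ref{steiner}. Hence $Z^0=c_2M^0$. If $1\leq s\leq r$ and
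$Z^k=c_2M^k$ for all $k<s$, then $Z^s-c_2M^s$ is translation invariant by
\eqref{covs}, and so it vanishes by Proposition~\ref{invariant}. By induction,
$Z=c_2M^r$.
\end{proof}

\section{Translation invariant continuous valuations}\label{sec-val}

Let $E$ be a finite dimensional real vector space. We write $\Val_j(\R^n,E)$ for
the space of continuous translation invariant valuations $Z:\K(\R^n)\to E$ of
\emph{degree} $j$, meaning that $Z(tK)=t^jZ(K)$ for $t>0$. Such a valuation is
\emph{even} if $Z(-K)=Z(K)$, and \emph{odd} if $Z(-K)=-Z(K)$. The support
function $h_K$ is regarded as a function on $S^{n-1}$. The two theorems on
valuations below are usually stated for $E=\R$, and apply to each coordinate.

\begin{theo}[McMullen \cite{McM77}; see {\cite[Section~6.3]{Sch14}}]
\label{mcmullen}
Every continuous translation invariant valuation $Z:\K(\R^n)\to E$ is uniquely a
sum $Z_0+\dots+Z_n$ with $Z_j\in\Val_j(\R^n,E)$, and $Z_0$ is constant. If
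$j\geq1$ and $Z\in\Val_j(\R^n,E)$, there is a continuous symmetric map
$\Phi:\K(\R^n)^j\to E$, Minkowski additive and positively homogeneous in each
variable, with $\Phi(K,\dots,K)=Z(K)$.
\end{theo}

We call $\Phi$ the \emph{polarization} of $Z$. Since $j!\,\Phi(K_1,\dots,K_j)$
is the coefficient of $t_1\cdots t_j$ in $Z(t_1K_1+\dots+t_jK_j)$, the
polarization inherits any equivariance of $Z$. Identifying $K$ with $h_K$, we
extend $\Phi$ to a $j$-linear map on differences of support functions. These
include all smooth functions on $S^{n-1}$ (see \cite[Lemma~1.7.8]{Sch14}).

\begin{theo}[Klain \cite{Kla95}, Schneider \cite{Sch96}]\label{KS}
Let $L$ be a Euclidean space of dimension $d\geq1$, and let $Z:\K(L)\to E$ be a
continuous translation invariant valuation that vanishes on bodies of dimension
less than $d$. Then there are $w\in E$ and an odd continuous $E$-valued function
$f$ on the unit sphere of $L$ such that
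$$
Z(K)=V_d(K)\,w+\int f\,dS_K\qquad\text{for $K\in\K(L)$.}
$$
Here $V_d$ is the volume and $S_K$ the surface area measure in $L$.
\end{theo}

The following consequence is well known; compare \cite{Kla00,ScS06}.

\begin{coro}\label{restrict}
Let $1\leq j\leq n$, and let $Z\in\Val_j(\R^n,E)$ be non-zero.
\begin{description}
\item[(i)] If $Z$ is even, there is a non-empty open set of $j$-dimensional
subspaces $L$ such that $Z=V_j\,w$ on $\K(L)$, with $w\neq0$ depending on $L$.
\item[(ii)] If $Z$ is odd, then $j<n$, and there is a non-empty open set of
$(j+1)$-dimensional subspaces $L$ such that $Z(K)=\int f\,dS_K$ on $\K(L)$,
where $f$ is odd, continuous and not the restriction of a linear map.
\end{description}
\end{coro}

\begin{proof}
Let $d$ be the least dimension of a body on which $Z$ is non-zero. Then $d\geq1$
because $j\geq1$. The $d$-dimensional subspaces on which $Z$ does not vanish
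identically form a non-empty set, which is open by continuity, and
Theorem~\ref{KS} applies to each of them. Its first term is even of degree $d$.
Its second term is odd of degree $d-1$, and is zero if $f$ is linear.
\end{proof}

The last two statements are needed only in Section~\ref{sec-middle}. A centred
\emph{zonoid} is a limit of finite Minkowski sums of segments $[-b,b]$.

\begin{theo}[see {\cite[Section~3.5]{Sch14}}]\label{zonoid}
Every smooth even function on $S^{n-1}$ is the difference of the support
functions of two centred zonoids.
\end{theo}

The next lemma is a special case of the fact that Goodey--Weil distributions
\cite{GW84} are supported on the diagonal; see Alesker \cite{Ale00}.

\begin{lemma}\label{local}
Let $\Phi$ be the polarization of $Z\in\Val_j(\R^n,E)$, $j\geq2$, and let
$h=h_K$, where $K$ has smooth boundary and positive curvature. If
$\varphi,\psi\geq0$ are smooth functions on $S^{n-1}$ with disjoint supports,
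then $\Phi(\varphi,\psi,h,\dots,h)=0$.
\end{lemma}

\begin{proof}
For small $s,t\geq0$, the function $h+s\varphi+t\psi$ is the support function of
a convex body $K_{s,t}$. We claim that
$$
K_{s,0}\cap K_{0,t}=K\qquad\text{and}\qquad K_{s,0}\cup K_{0,t}=K_{s,t}.
$$
The first equality holds because $\min\{h+s\varphi,h+t\psi\}=h$, and the
inclusion $\subset$ in the second is clear. Let $x\in K_{s,t}$. The set
$U=\{u\in S^{n-1}:\langle x,u\rangle>h(u)\}$ is the radial projection of a
convex set not containing $o$, so it is connected or empty. It is covered by the
disjoint open sets $\{\varphi>0\}$ and $\{\psi>0\}$, so one of the two
functions, say $\psi$, vanishes on $U$. Then
$\langle x,\cdot\rangle\leq h+s\varphi$ on the whole sphere, that is,
$x\in K_{s,0}$. This proves the claim.

It follows that $Z(K_{s,t})=Z(K_{s,0})+Z(K_{0,t})-Z(K)$. Both sides are
polynomials in $s,t$. The coefficient of $st$ is
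$j(j-1)\Phi(\varphi,\psi,h,\dots,h)$ on the left and zero on the right.
\end{proof}

\section{Real subspaces of $\C^m$}\label{sec-sub}

By \emph{coordinates} we mean any basis $z_1,\dots,z_m$ of the complex linear
forms on $\C^m$. Given coordinates and $\lambda\in\C\setminus\{0\}$, put
$$
g_\lambda=\mathrm{diag}(\lambda,\lambda^{-1},1,\dots,1)\in\SL(m,\C).
$$
Expanding a tensor $w\in\T^r(\C^m)$ in the real basis determined by the
coordinates, we see that
\begin{align}
&\text{$g_\lambda\cdot w$ is a Laurent polynomial in
$\lambda\in\R\setminus\{0\}$;}\label{laurent}\\
&\text{$g_{e^{i\theta}}\cdot w$ is a trigonometric polynomial in $\theta$ of
degree at most $r$.}\label{trig}
\end{align}

We call a real subspace $L$ of dimension $d$ \emph{generic} if, in suitable
coordinates,
$$
L=\R^d\times\{0\}^{m-d}\quad(d\leq m)
\qquad\text{or}\qquad
L=\C^{d-m}\times\R^{2m-d}\quad(d\geq m).
$$
These are the subspaces of maximal complex rank of \cite{ABDK}.

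\begin{lemma}\label{dense}
Generic subspaces are dense among the real subspaces of dimension $d$.
\end{lemma}

\begin{proof}
If $d\leq m$, perturb a real basis of the subspace so that it becomes
independent over $\C$, and extend it to a complex basis. If $d\geq m$, write the
subspace as the common kernel of the imaginary parts of $2m-d$ complex linear
forms. Perturb these so that they become independent over $\C$, and take them as
the last coordinates.
\end{proof}

Below, $\det_Lg$ is the real determinant of the restriction of $g$ to an
invariant subspace $L$, and $L^*$ is the real dual of $L$.

\begin{lemma}\label{pairs}
Let $1\leq j\leq2m-1$, and let $L$ be generic of dimension $j+1$. There is a
dense set of linearly independent pairs $(\xi,\eta)\in L^*\times L^*$, for each
of which there are coordinates such that, for all real $\lambda\neq0$, we have
$g_\lambda L=L$ and
$$
\begin{array}{llll}
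\det_Lg_\lambda=1,&\xi\circ g_\lambda=\lambda\xi,&
\eta\circ g_\lambda=\lambda^{-1}\eta&\quad\text{if $j\neq m$,}\\[2pt]
\det_Lg_\lambda=\lambda,&\xi\circ g_\lambda=\lambda\xi,&
\eta\circ g_\lambda=\lambda\eta&\quad\text{if $j=m$.}
\end{array}
$$
\end{lemma}

\begin{proof}
If $j<m$, then $L=\R^{j+1}\times\{0\}^{m-j-1}$. A real change of the first $j+1$
coordinates turns any independent pair into $\xi=z_1|_L$, $\eta=z_2|_L$.

If $j>m$, then $L=\C^k\times\R^{m-k}$ with $k=j+1-m\geq2$. Write $\xi$ and
$\eta$ as the restrictions of $\operatorname{Re}\alpha$ and
$\operatorname{Re}\beta$, where $\alpha,\beta$ are complex linear forms. After
an arbitrarily small perturbation, $\alpha,\beta,z_{k+1},\dots,z_m$ are
independent over $\C$. We may then change the first $k$ coordinates so that
$z_1=\alpha$ and $z_2=\beta$. This does not alter the description of $L$, and
$\det_Lg_\lambda=\lambda^2\lambda^{-2}$.

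If $j=m$, then $L=\C\times\R^{m-1}$. After an arbitrarily small perturbation,
$\xi$ and $\eta$ are independent on $\C\times\{0\}^{m-1}$. Their common kernel
in $L$ is then a graph $z_1=a_2z_2+\dots+a_mz_m$ over $\R^{m-1}$, with
$a_2,\dots,a_m\in\C$. Take $z_1-a_2z_2-\dots-a_mz_m$ as the new first
coordinate. Again the description of $L$ is unchanged. Now $\xi$ and $\eta$ are
real linear functions of the first coordinate alone, and
$\det_Lg_\lambda=\lambda^2\lambda^{-1}$.
\end{proof}

\section{Even valuations}\label{sec-even}

In this section, $r\geq0$, $1\leq j\leq2m-1$, and
$Z\in\Val_j(\C^m,\T^r(\C^m))$ is even and equivariant.

\subsection{Case $j\neq m$}

\begin{lemma}\label{even1}
If $j\neq m$, then $Z=0$.
\end{lemma}

\begin{proof}
Otherwise, Corollary~\ref{restrict}~(i) and Lemma~\ref{dense} give a generic
$j$-dimensional subspace $L$ on which $Z=V_j\,w$ with $w\neq0$. Order the
coordinates so that the first two factors of $L$ are $\R\times\{0\}$ if $j<m$,
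and $\C\times\R$ if $j>m$. For real $\lambda\neq0$, we then have $g_\lambda L=L$
and $\det_Lg_\lambda=\lambda$, so equivariance gives
$g_\lambda\cdot w=|\lambda|\,w$. As $|\lambda|$ is not a Laurent polynomial,
this contradicts \eqref{laurent}.
\end{proof}

\subsection{Case $j=m$}\label{sec-middle}

Let $j=m$, and let $\Phi$ be the polarization of $Z$. For a function $\varphi$
on the standard unit sphere $S^{2m-1}$, put
$\varphi^\theta(u)=\varphi(e^{-i\theta}u)$, so that
$h_K^\theta=h_{e^{i\theta}K}$.

\begin{lemma}\label{rotate}
If $\varphi_1,\dots,\varphi_m$ are smooth even functions on $S^{2m-1}$, then
$$
p(\theta)=\Phi(\varphi_1^{\theta},\varphi_2^{-\theta},\varphi_3,\dots,\varphi_m)
$$
is a trigonometric polynomial of degree at most $r$.
\end{lemma}

\begin{proof}
First let $\varphi_k$ be the support function of $[-b_k,b_k]$, where
$b_1,\dots,b_m$ is a complex basis of $\C^m$. In the coordinates of this basis,
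equivariance gives $p(\theta)=g_{e^{i\theta}}\cdot p(0)$, so the conclusion
holds by \eqref{trig}. The trigonometric polynomials of degree at most $r$ form
a finite dimensional space, which is closed under pointwise limits. By
continuity and multilinearity of $\Phi$, the conclusion therefore extends to
arbitrary segments $[-b_k,b_k]$, then to centred zonoids, and then to
differences of their support functions. Theorem~\ref{zonoid} completes the
proof.
\end{proof}

\begin{lemma}\label{even2}
If $j=m$, then $Z=0$.
\end{lemma}

\begin{proof}
By Corollary~\ref{restrict}~(i), it is enough to prove $Z(K)=0$ when $K=-K$. By
approximation, we may assume that $K$ has smooth boundary and positive
curvature. Using an even partition of unity, write $h=h_K$ as a finite sum
$\sum_a\varphi_a$, where each $\varphi_a\geq0$ is smooth, even, and supported in
two caps of angular radius $\pi/8$ with centres $\pm u_a$. Then
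$$
Z(K)=\sum_{a,b}p_{ab}(0),\qquad\text{where}\quad
p_{ab}(\theta)=\Phi(\varphi_a^\theta,\varphi_b^{-\theta},h,\dots,h).
$$
Fix $a$ and $b$. The real scalar product
$\langle e^{i\theta}u_a,e^{-i\theta}u_b\rangle$ takes opposite values at
$\theta=0$ and $\theta=\pi/2$, so it vanishes at some $\theta_0$. For $\theta$
near $\theta_0$, the supports of $\varphi_a^\theta$ and $\varphi_b^{-\theta}$
are disjoint, and $p_{ab}(\theta)=0$ by Lemma~\ref{local}. Since $p_{ab}$ is a
trigonometric polynomial by Lemma~\ref{rotate}, it vanishes identically. Hence
$Z(K)=0$.
\end{proof}

\section{Odd valuations}\label{sec-odd}

\begin{lemma}\label{odd}
Let $r\geq0$ and $1\leq j\leq2m-1$. If $Z\in\Val_j(\C^m,\T^r(\C^m))$ is odd and
equivariant, then $Z=0$.
\end{lemma}

\begin{proof}
Otherwise, Corollary~\ref{restrict}~(ii) and Lemma~\ref{dense} give a generic
subspace $L$ of dimension $j+1$ on which $Z(K)=\int f\,dS_K$, with $f$ odd,
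continuous and not linear. Identify $L$ with $L^*$ by the scalar product, and
extend $f$ to $L^*$ so that $f(t\xi)=tf(\xi)$ for all $t\in\R$. Put
$$
D(\xi,\eta)=f(\xi+\eta)-f(\xi)-f(\eta).
$$
The function $D$ is continuous, and it satisfies $D(t\xi,t\eta)=tD(\xi,\eta)$
for $t\in\R$ and $D(\xi,0)=D(0,\eta)=0$. We shall reach a contradiction by
showing that $D=0$.

Given independent $\xi,\eta\in L^*$, choose a basis $v_1,\dots,v_{j+1}$ of $L$
whose dual basis begins with $\xi,\eta$. Let $\Delta$ be the volume of the
parallelotope it spans, and consider the prism
$$
P=\conv\{o,v_1,v_2\}+[o,v_3]+\dots+[o,v_{j+1}].
$$
For the three facets over the sides of the triangle, the outer unit normals
multiplied by the facet areas are $-\Delta\xi$, $-\Delta\eta$ and
$\Delta(\xi+\eta)$. The remaining facets come in pairs with equal areas and
opposite normals. As $f$ is odd, $Z(P)=\Delta\,D(\xi,\eta)$. If $g\in\SL(m,\C)$
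preserves $L$, we may apply this formula to the basis $gv_1,\dots,gv_{j+1}$ as
well, and $g\cdot Z(P)=Z(gP)$ becomes
\begin{equation}\label{transform}
g\cdot D(\xi,\eta)=|{\det}_Lg|\;D(\xi\circ g^{-1},\eta\circ g^{-1}).
\end{equation}

By continuity, it suffices to prove $D(\xi,\eta)=0$ for the pairs of
Lemma~\ref{pairs}. Fix such a pair and its coordinates. By \eqref{laurent},
$p(\lambda)=g_\lambda\cdot D(\xi,\eta)$ is a Laurent polynomial in
$\lambda\in\R\setminus\{0\}$.

\medskip\noindent{\bf Case $j\neq m$.}
Here \eqref{transform} reads $p(\lambda)=D(\lambda^{-1}\xi,\lambda\eta)$.
Therefore
$$
\lim_{\lambda\to\infty}\frac{p(\lambda)}{\lambda}
=\lim_{\lambda\to\infty}D(\lambda^{-2}\xi,\eta)=0,\qquad
\lim_{\lambda\to0}\lambda\,p(\lambda)
=\lim_{\lambda\to0}D(\xi,\lambda^2\eta)=0.
$$
Thus $p$ has no terms of positive or negative degree, so it is constant.

\medskip\noindent{\bf Case $j=m$.}
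Here \eqref{transform} reads
$$
p(\lambda)=|\lambda|\,D(\lambda^{-1}\xi,\lambda^{-1}\eta)
=\operatorname{sgn}(\lambda)\,D(\xi,\eta).
$$
Thus $p$ is constant for $\lambda>0$. Being a Laurent polynomial, it is constant
for all $\lambda\neq0$.

\medskip
In both cases, the formula for $p$ also shows that $p(-1)=-p(1)$. Hence
$D(\xi,\eta)=p(1)=0$.
\end{proof}

It remains to assemble the homogeneous components.

\begin{proof}[Proof of Proposition~\ref{invariant}]
Decompose $Z$ by Theorem~\ref{mcmullen}, and split each component into its even
and odd parts $\frac12(Z_j(K)\pm Z_j(-K))$. All these parts are equivariant,
because real scalars commute with $\SL(m,\C)$. Those of degree
$1\leq j\leq2m-1$ vanish by Lemmas~\ref{even1}, \ref{even2} and \ref{odd}. The
component of degree $0$ is constant, and Corollary~\ref{restrict} shows that the
component of degree $2m$ is the volume times a fixed tensor. So $Z=w_1+Vw_2$,
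where $w_1,w_2\in\T^r(\C^m)$ are $\SL(m,\C)$-invariant. This is the assertion
for $r=0$.

Since $m\geq2$, the group $\SL(m,\C)$ is transitive on the non-zero complex
linear forms, and hence on the non-zero real linear forms on $\C^m$. Viewed as a
homogeneous polynomial of degree $r$ on the real dual, an invariant tensor is
therefore constant away from the origin. For $r\geq1$, this forces $w_1=w_2=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB11}
J.~Abardia, A.~Bernig: Projection bodies in complex vector spaces.
Adv. Math. 227 (2011), 830--846.

\bibitem{ABDK}
J.~Abardia-Ev\'equoz, K.J.~B\"or\"oczky, M.~Domokos, D.~Kert\'esz:
$\SL(m,\C)$-equivariant and translation covariant continuous tensor valuations.
J. Funct. Anal. 276 (2019), 3325--3362. arXiv:1801.08680.

\bibitem{Ale00}
S.~Alesker: On P.~McMullen's conjecture on translation invariant valuations.
Adv. Math. 155 (2000), 239--263.

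\bibitem{Ale01}
S.~Alesker: Description of translation invariant valuations on convex sets with
solution of P.~McMullen's conjecture. Geom. Funct. Anal. 11 (2001), 244--272.

\bibitem{Ale04}
S.~Alesker: $\SU(2)$-invariant valuations. In: Geometric aspects of functional
analysis, Lecture Notes in Math. 1850, Springer, 2004, 21--29.

\bibitem{Ber09}
A.~Bernig: A Hadwiger-type theorem for the special unitary group.
Geom. Funct. Anal. 19 (2009), 356--372.

\bibitem{GW84}
P.~Goodey, W.~Weil: Distributions and valuations.
Proc. London Math. Soc. (3) 49 (1984), 504--516.

\bibitem{HaP17}
C.~Haberl, L.~Parapatits: Centro-affine tensor valuations.
Adv. Math. 316 (2017), 806--865.

\bibitem{Had57}
H.~Hadwiger: Vorlesungen \"uber Inhalt, Oberfl\"ache und Isoperimetrie.
Springer, 1957.

\bibitem{HK25}
G.C.~Hofst\"atter, J.~Knoerr: Localization of valuations and Alesker's
irreducibility theorem. arXiv:2510.25698.

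\bibitem{Kla95}
D.A.~Klain: A short proof of Hadwiger's characterization theorem.
Mathematika 42 (1995), 329--339.

\bibitem{Kla00}
D.A.~Klain: Even valuations on convex bodies.
Trans. Amer. Math. Soc. 352 (2000), 71--93.

\bibitem{McM77}
P.~McMullen: Valuations and Euler-type relations on certain classes of convex
polytopes. Proc. London Math. Soc. (3) 35 (1977), 113--135.

\bibitem{McM97}
P.~McMullen: Isometry covariant valuations on convex bodies.
Rend. Circ. Mat. Palermo (2) Suppl. 50 (1997), 259--271.

\bibitem{Sch96}
R.~Schneider: Simple valuations on convex bodies.
Mathematika 43 (1996), 32--39.

\bibitem{Sch14}
R.~Schneider: Convex bodies: the Brunn--Minkowski theory. Second expanded
edition, Cambridge University Press, 2014.

\bibitem{ScS06}
R.~Schneider, F.E.~Schuster: Rotation equivariant Minkowski valuations.
Int. Math. Res. Not. 2006, Art. ID 72894.

\bibitem{ZC26}
C.~Zeng, X.~Cheng: $\SL(n)$-covariant symmetric tensor valuations on polytopes.
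arXiv:2610.22114.

\end{thebibliography}

\end{document}
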